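\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\catCO}{\mathscr{C}_\g^0}
\newcommand{\sB}{\mathcal{B}(\g)}
\newcommand{\cB}{\widehat{B}(\infty)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\cb}{\mathbf{b}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Br}{\mathrm{Br}}
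\newcommand{\ol}{\overline}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}

\title[Multicurves and simple modules of type $A$]
{Multicurves and braid group actions on simple modules of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\catCO$ be the Hernandez--Leclerc category of affine type $A_n^{(1)}$ with $n\ge2$. We attach to every simple module $V$ in $\catCO$, real or imaginary, a graded immersed multicurve $\gamma_V$ in the disc with $n+1$ punctures. The map $V\mapsto\gamma_V$ has finite fibers. It turns the braid group action on simple modules into the mapping class group action on curves, and the degree of $V$ into half of a word length. As a consequence, a pseudo-Anosov braid makes the degree of every non-constant element of the infinite Grassmannian cluster algebra grow at the rate of its dilatation. Moreover, up to the central shift, the braid orbit of every prime module contains asymptotically $cR^{2n-2}$ modules of degree at most $R$.
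\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $U_q'(\g)$ be the quantum affine algebra of type $A_n^{(1)}$, put $m=n+1$, and let $\catCO$ be the category of finite-dimensional modules introduced by Hernandez and Leclerc \cite{HL10}. Its complexified Grothendieck ring $K$ is a polynomial ring in the classes of the fundamental modules, and the set $\sB$ of simple classes is a basis of $K$.

The braid group $\Br_m$ on $m$ strands appears here in three ways. It acts on $K$ by automorphisms $\bT_i$ which permute $\sB$ (\cite{KKOP24}). It acts on the \emph{extended crystal} $\cB$, which labels $\sB$, by piecewise linear maps $R_i$ (\cite{KP22,P23}). It also acts on the \emph{infinite Grassmannian cluster algebra}, which is isomorphic to $K$, through Fraser's symmetries \cite{Fra20}. The first two actions agree by \cite{KKOP24}, and Li and Park \cite{LP24} identified them with the third.

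The action preserves reality and primeness, and in \cite{Fra20,LP24} it is used to produce new cluster variables and new prime modules from known ones. One therefore wants to know how large an orbit is, how fast its members grow, and which braids fix a given module. The formula for $R_i$ describes a single step, and its iterates are hard to control. For one orbit there is a picture: the braid translates of a fundamental module behave like arcs between punctures (see \cite{KhS02} and \cite{CS20}). This picture does not cover the other simple modules, whose classification is a wild problem as soon as $n\ge2$.

In this paper we show that the action on \emph{all} simple modules is governed by curves, up to a finite ambiguity, and we use this to answer the three questions above.

We now state the results precisely. The \emph{degree} of a simple module $V$ is the number of factors $Y_{i,a}$ in its highest monomial, that is, the total degree of its Drinfeld polynomials. Let $\DD$ be the disc with $m$ punctures. Its fundamental group is free on standard generators $g_1,\dots,g_m$, and $\Br_m$ acts on it by Artin's automorphisms. For a multicurve $\gamma$, which may have crossings, let $\|\gamma\|$ be the sum of the cyclically reduced word lengths of its components. Our main result (Theorem~\ref{Thm: main}) is the construction of a finite-to-one map $V\mapsto\gamma_V$ from $\sB$ to graded multicurves in $\DD$ such that
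\[
\gamma_{\bT_\beta V}=\beta(\gamma_V)\quad(\beta\in\Br_m)
\qquad\text{and}\qquad
\deg V=\tfrac12\|\gamma_V\|.
\]
It has the following consequences.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\beta$ is pseudo-Anosov with dilatation $\lambda$, then $\deg\bT_\beta^k(f)\asymp\lambda^k$ for every non-constant $f\in K$. For any other braid the growth is bounded, linear, or exponential with a dilatation as its rate (Theorem~\ref{Thm: growth}).
\item Modulo the center, the stabilizer of a prime module has finite index in the stabilizer of its multicurve. It is finite exactly when the multicurve fills the disc (Theorem~\ref{Thm: stab}).
\item Every prime module $V$ obeys a counting law of Mirzakhani type. Up to the spectral shift by which the center acts, the number of modules of degree at most $R$ in the orbit of $V$ is asymptotic to $c_VR^{2n-2}$ with $c_V>0$, and all ratios $c_V/c_W$ are rational (Theorem~\ref{Thm: count}).
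\end{enumerate}

The construction has two steps. First we represent an element of $\cB$ by a generic complex over the preprojective algebra of a cyclic quiver, so that $R_i$ becomes a derived reflection functor. This is a derived form of results of Kashiwara--Saito \cite{KS97} and Baumann--Kamnitzer \cite{BK12}; related complexes occur in \cite{IU05,CC26}. Then we reduce the complex modulo a central element. The quotient algebra is derived tame \cite{BD04}, and its complexes are curves by the work of Haiden, Katzarkov and Kontsevich \cite{HKK17}. The reduction discards the wild part of the problem, but it commutes with the braid group and remembers the degree. The idea of extracting curves from complexes, naturally in the mapping class group, comes from Heegaard Floer and Khovanov homology (\cite{HRW24,KWZ19}), and the cone of a central element is used in a similar way in \cite{KWZ19}. For the relation between this preprojective algebra and a punctured cylinder, see also \cite{EL23}.

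We should say what is not proved. We do not know whether $V\mapsto\gamma_V$ is injective, and $\gamma_V$ is obtained from the highest monomial by generic linear algebra, not by a combinatorial rule. We also do not settle the conjecture of \cite{HL10} that real modules are cluster monomials (see \cite{LeeP26} for its status).

Section~\ref{Sec: prelim} collects the results that we quote. Section~\ref{Sec: generic} introduces generic complexes, and Section~\ref{Sec: bands} attaches a multicurve to a complex. The main theorem is proved in Section~\ref{Sec: main} and applied to orbits in Section~\ref{Sec: orbits}. Section~\ref{Sec: examples} contains examples.

\subsection*{Convention}
\begin{enumerate}[label=\rm(\roman*)]
\item We fix $n\ge2$, and set $m=n+1$ and $I_0=\{1,\dots,n\}$.
\item Modules are left modules and paths are composed from right to left. We write $\Hom^j(X,Y)=\Hom(X,Y[j])$.
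\item For positive sequences, $a_k\asymp b_k$ means that $a_k/b_k$ and $b_k/a_k$ are bounded for $k\ge1$.
\end{enumerate}

\section{Preliminaries}\label{Sec: prelim}

\subsection{Simple modules and their degrees}
The simple modules $V(M)$ in $\catCO$ are indexed by the monomials $M$ in the variables $Y_{i,a}$, where $i\in I_0$ and $a\equiv i-1\bmod 2$. We set $\deg V(M)=\deg M$. For $f\in K$, let $\deg f$ be its degree as a polynomial in the classes $[V(Y_{i,a})]$. We denote by $\sh$ the spectral shift $Y_{i,a}\mapsto Y_{i,a+2}$. A non-trivial simple module is \emph{prime} if it is not a tensor product of two non-trivial modules.

\begin{lemma}\label{Lem: deg}
If $f=\sum_Vc_V[V]\ne0$, then $\deg f=\max\{\deg V\mid c_V\ne0\}$.
\end{lemma}

\begin{proof}
The product of fundamental classes indexed by $M$ is the sum of $[V(M)]$ and of classes $[V(M')]$, where $M/M'$ is a non-empty product of the Laurent monomials
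$Y_{i,a-1}Y_{i,a+1}\prod_{j\in I_0,\,|i-j|=1}Y_{j,a}^{-1}$ (\cite{FM01}).
These have degree at least $0$, so $\deg M'\le\deg M$. Only finitely many dominant $M'$ lie below $M$. By unitriangularity, the simple classes of degree at most $d$ therefore form a basis of the polynomials of degree at most $d$.
\end{proof}

\begin{lemma}\label{Lem: prime}
Up to powers of $\sh^m$, there are only finitely many prime modules of a given degree.
\end{lemma}

\begin{proof}
The module $V(M)$ is the image of the $R$-matrix from an ordered tensor product of its fundamental factors to the reversed product (\cite{Kas02}). The $R$-matrix of $V(Y_{i,a})$ and $V(Y_{j,c})$ is invertible when $|a-c|>m$ (\cite[Appendix B]{AK97}). Suppose $M=M'M''$, where each spectral index in $M'$ exceeds each one in $M''$ by more than $m$. The $R$-matrix then factors as the tensor product of those for $M'$ and $M''$, followed by an isomorphism. Hence $V(M)\simeq V(M')\otimes V(M'')$. So consecutive spectral indices of a prime module differ by at most $m$, and the lemma follows.
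\end{proof}

\subsection{Extended crystals}
We use the conventions of \cite[Sections 2 and 3]{LP24}. The crystal $B(\infty)$ of type $A_n$ is the set of multisets of segments $[a,b]$ with $1\le a\le b\le n$. The extended crystal $\cB$ consists of the sequences $\cb=(b_k)_{k\in\Z}$ in $B(\infty)$ with $b_k=\emptyset$ for almost all $k$. Put $\mathsf D(i,a)=(m-i,a+m)$. There is a bijection $\cB\to\sB$, $\cb\mapsto V(\cb)$, under which each segment $[a,b]$ of $b_k$ contributes the factor $Y_{\mathsf D^k(b-a+1,\,a+b-2)}$ to the highest monomial. Thus $\deg V(\cb)$ is the total number of segments of $\cb$.

Let $\mathrm S_i$ be Saito's bijection from $\{\ep_i=0\}$ to $\{\ep_i^*=0\}$. For $i\in I_0$, Park's operator is
\begin{equation}\label{Eq: Ri}
(R_i\cb)_k=\bigl(\tilde f_i^{\,*}\bigr)^{\ep_i(b_{k-1})}\,\mathrm S_i\bigl(\tilde e_i^{\,\ep_i(b_k)}b_k\bigr).
\end{equation}

\begin{theorem}[{\cite{KKOP24}, \cite[Lemma 3.4, Theorems 5.1 and 5.5]{LP24}}]\label{Thm: LP}
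The rule $\bT_i[V(\cb)]=[V(R_i\cb)]$ defines an action $\beta\mapsto\bT_\beta$ of $\Br_m$ on $K$ by algebra automorphisms, with $\bT_1\cdots\bT_n=\sh$. It is Fraser's action on the infinite Grassmannian cluster algebra.
\end{theorem}

In particular the action preserves primeness, and the full twist, which generates the center $Z$ of $\Br_m$, acts by $\sh^m$.

\subsection{Preprojective algebras}\label{Sec: preproj}
Consider the quiver with vertex set $\Z/m\Z$ and arrows $x_j\colon j-1\to j$ and $y_j\colon j\to j-1$. Put $x=\sum_jx_j$ and $y=\sum_jy_j$. The preprojective algebra $\Pi$ is its path algebra over $\C$ modulo $xy=yx$. It is noetherian of global dimension $2$ and has the basis $\{x^ay^be_j\}$. The element
\[
t:=xy
\]
is central and is not a zero divisor. Let $S_j$ be the one-dimensional module at $j$.

Let $\cD$ be the full subcategory of the derived category of $\Pi$ formed by the complexes $X$ such that $H^*(X)$ is finite-dimensional and $e_0H^*(X)=0$. The modules in $\cD$ are the modules over the preprojective algebra of type $A_n$, and $x$, $y$ act nilpotently on them. The category $\cD$ is $2$-Calabi--Yau, that is, $\Hom^j(X,Y)\simeq\Hom^{2-j}(Y,X)^*$.

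For $i\in I_0$, the ideal $J_i=\Pi(1-e_i)\Pi$ is a tilting bimodule (\cite{IR08,BIRS09}). The functors
\[
\Phi_i=J_i\Lt_\Pi-\qquad\text{and}\qquad\Psi_i=\RHom_\Pi(J_i,-)
\]
are mutually inverse and preserve $\cD$, and $\Psi_i(S_i)\simeq S_i[-1]$. We have $J_ie_j=\Pi e_j$ for $j\ne i$, and there is an exact sequence
\begin{equation}\label{Eq: res}
0\longrightarrow\Pi e_i\xrightarrow{\ (x_i,\,-y_{i+1})\ }\Pi e_{i-1}\oplus\Pi e_{i+1}\longrightarrow J_ie_i\longrightarrow0.
\end{equation}

A multisegment $b$ gives a representation of the quiver $1\to\cdots\to n$ with arrows $x_j$. The closure $Z_b$ of the conormal bundle to its orbit is an irreducible component of a variety of $\Pi$-modules. For a generic point $M$ of $Z_b$, we recall the following facts (\cite{KS97}, \cite[Sections 4, 5 and 7]{BK12}, \cite[Section 5]{BKT14}).
\begin{enumerate}[label=\rm(P\arabic*)]
\item The Jordan blocks of $x$ on $M$ are the segments of $b$. Moreover $\ep_i(b)=\dim\Hom(M,S_i)$ and $\ep_i^*(b)=\dim\Hom(S_i,M)$.
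\item If $\ep_i(b)=0$, a generic extension with submodule $M$ and quotient $S_i^a$ is a generic point of the component of $\tilde f_i^{\,a}b$. If $\ep_i^*(b)=0$, a generic extension with submodule $S_i^a$ and quotient $M$ is a generic point of the component of $(\tilde f_i^{\,*})^ab$.
\item If $\ep_i(b)=0$, then $\Psi_iM$ is a module, and it is a generic point of the component of $\mathrm S_i(b)$.
\end{enumerate}

\subsection{Curves in the punctured disc}
Let $\DD$ be the rectangle $(0,m)\times(-1,1)$ with the points $p_j=(j-\frac12,0)$, $1\le j\le m$, removed. Let $\theta_j$ be the vertical segment from $p_j$ to the bottom side. A loop determines a word by recording $g_j$ (resp.\ $g_j^{-1}$) whenever it crosses $\theta_j$ to the right (resp.\ left). This identifies $\pi_1(\DD)$ with the free group on $g_1,\dots,g_m$. The $i$-th generator of $\Br_m$ acts by the counterclockwise half twist $h_i$ of $p_i$ and $p_{i+1}$, which induces
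\begin{equation}\label{Eq: Artin}
g_i\mapsto g_ig_{i+1}g_i^{-1},\qquad g_{i+1}\mapsto g_i,\qquad g_j\mapsto g_j\quad(j\ne i,i+1).
\end{equation}

A \emph{curve} is a primitive free homotopy class of unoriented loops which is not peripheral, i.e., not represented by a $g_j$ or by $g_1\cdots g_m$. A \emph{multicurve} $\gamma$ is a finite multiset of curves, and $\|\gamma\|$ is the sum of the cyclically reduced lengths of their words. A \emph{grading} of a curve is a continuous real lift of the tangent direction along an immersed representative without contractible subloops (see \cite[Sections 2.1 and 4.1]{HKK17}). The half twists act on graded multicurves through their graded lifts which are trivial outside their supports. We write $|\gamma|$ for the ungraded multicurve underlying $\gamma$.

\begin{theorem}[Thurston; see \cite{FLP79,Lev09}]\label{Thm: Thurston}
For $\beta\in\Br_m$ and a curve $c$, we have $\|\beta^k(c)\|\asymp1$, $k$ or $\lambda^k$, where $\lambda^r$ is the dilatation of a pseudo-Anosov component of some power $\beta^r$. If $\beta$ is pseudo-Anosov with dilatation $\lambda$, then $\|\beta^k(c)\|\asymp\lambda^k$.
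\end{theorem}

The group $\Gamma=\Br_m/Z$ acts on ungraded multicurves. It has finite index in the mapping class group of the sphere with $m+1$ punctures, whose space of measured laminations has dimension $2m-4=2n-2$. Word length extends to a positive continuous homogeneous function on geodesic currents (\cite{EPS20}). Hence Mirzakhani's theorem \cite{Mir08,Mir16}, in the form proved by Erlandsson and Souto, gives the following.

\begin{theorem}[\cite{ES22}]\label{Thm: ES}
There is $\kappa_m>0$ with the following property. For each non-empty multicurve $\gamma$, there is a rational number $c(\gamma)>0$ such that
\[
\#\{\gamma'\in\Gamma\gamma\mid\|\gamma'\|\le L\}\sim c(\gamma)\,\kappa_m\,L^{2n-2}\qquad(L\to\infty).
\]
\end{theorem}

\section{Generic complexes}\label{Sec: generic}

In this section we lift the operator $R_i$ to the functor $\Psi_i$.

All the algebras, functors and varieties above are defined over $\ol{\mathbb Q}$, and each object of $\cD$ is defined over a countable algebraically closed subfield $\mathbf k\subset\C$. A complex point of an irreducible $\mathbf k$-variety is \emph{generic} over $\mathbf k$ if it lies in no proper closed $\mathbf k$-subvariety. Any two such points are conjugate under $\mathrm{Aut}(\C/\mathbf k)$. When several generic choices are made, each is taken generic over a field of definition of the earlier ones.

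For $E,E'\in\cD$, let $E*E'$ be the middle term of a triangle
\[
E\longrightarrow E*E'\longrightarrow E'\longrightarrow E[1]
\]
whose last arrow is generic. A list $(E_1,\dots,E_r)$ in $\cD$ is \emph{directed} if $\Hom^j(E_p,E_q)=0$ whenever $p<q$ and $j\le0$.

\begin{lemma}\label{Lem: assoc}
Let $(E_1,\dots,E_r)$ be a directed list defined over $\mathbf k$. Up to isomorphism and conjugation over $\mathbf k$, the object $E_1*\cdots*E_r$ does not depend on the bracketing.
\end{lemma}

\begin{proof}
By the Calabi--Yau property, $\Hom^2(E_q,E_p)=0$ for $p<q$. Choose a minimal $A_\infty$-model over $\mathbf k$ for the objects $E_p$. The Maurer--Cartan equation for
\[
\delta=(\delta_{pq})\in\bigoplus_{p<q}\Hom^1(E_q,E_p)
\]
takes values in the zero space, so every $\delta$ defines a twisted complex $E(\delta)$. Take $\delta$ generic over $\mathbf k$.

Let $P<Q$ be adjacent intervals of indices, and let $E_P$, $E_Q$ be the corresponding subquotients of $E(\delta)$. The morphism complex from $E_Q$ to $E_P$ vanishes in degree $2$. So its part of degree $1$, which is $\bigoplus_{p\in P,\,q\in Q}\Hom^1(E_q,E_p)$, maps linearly onto $\Hom^1(E_Q,E_P)$. This map is defined over the field generated over $\mathbf k$ by the remaining components of $\delta$. Hence the class of $(\delta_{pq})_{p\in P,\,q\in Q}$ is generic over that field, and $E_{P\cup Q}=E_P*E_Q$. Thus $E(\delta)$ realizes every bracketing.
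\end{proof}

\begin{definition}
Let $\cb\in\cB$ with $b_k=\emptyset$ for $k\notin[u,v]$, and choose generic points $M_k\in Z_{b_k}$. The list $(M_k[-k])_{u\le k\le v}$ is directed. We call
\[
X_\cb=M_u[-u]*M_{u+1}[-u-1]*\cdots*M_v[-v]
\]
a \emph{generic complex of type} $\cb$.
\end{definition}

We have $H^k(X_\cb)\simeq M_k$, and $X_\cb$ is unique up to isomorphism and conjugation over $\ol{\mathbb Q}$.

\begin{prop}\label{Prop: generic}
For $i\in I_0$, the object $\Psi_iX_\cb$ is a generic complex of type $R_i\cb$.
\end{prop}

\begin{proof}
Put $a_k=\ep_i(b_k)$ and $b_k'=\tilde e_i^{\,a_k}b_k$, and choose generic points $N_k\in Z_{b_k'}$. Since $\Hom(N_k,S_i)=0$, the list
\begin{equation}\label{Eq: list1}
\bigl(\dots,\ N_{k-1}[-k+1],\ S_i^{a_{k-1}}[-k+1],\ N_k[-k],\ S_i^{a_k}[-k],\ \dots\bigr)
\end{equation}
is directed. Bracket together the two terms in each degree. By (P2) and Lemma~\ref{Lem: assoc}, we may take $X_\cb$ to be the generic extension of \eqref{Eq: list1}.

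The equivalence $\Psi_i$ is defined over $\ol{\mathbb Q}$, so it preserves generic extensions and directed lists. Hence $\Psi_iX_\cb$ is the generic extension of the directed list
\[
\bigl(\dots,\ \Psi_iN_{k-1}[-k+1],\ S_i^{a_{k-1}}[-k],\ \Psi_iN_k[-k],\ S_i^{a_k}[-k-1],\ \dots\bigr).
\]
Bracket again by degree. The term in degree $k$ is $S_i^{a_{k-1}}*\Psi_iN_k$. By (P3) and (P2), it is a generic point of the component of $(\tilde f_i^{\,*})^{a_{k-1}}\mathrm S_i(b_k')$. This element is $(R_i\cb)_k$ by \eqref{Eq: Ri}.
\end{proof}

\section{Band complexes and multicurves}\label{Sec: bands}

In this section $X$ is any object of $\cD$, not necessarily a generic one. We set
\[
A=\Pi/t\Pi,\qquad P_j=Ae_j,\qquad\ol X=A\Lt_\Pi X.
\]
In $A$ we have $xy=yx=0$. The complex $\ol X$ is perfect over $A$. Over $\Pi$ it is the cone of $t\colon X\to X$, so there are exact sequences
\begin{equation}\label{Eq: cone}
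0\to H^k(X)/tH^k(X)\to H^k(\ol X)\to\ker\bigl(t\mid H^{k+1}(X)\bigr)\to0.
\end{equation}
Thus $H^*(\ol X)$ is finite-dimensional and nilpotent, and $e_0H^*(\ol X)=0$.

\subsection{Band complexes}
A \emph{band} is a cycle of even length with the following labels, which is not a repetition of a shorter labelled cycle. Each vertex $v$ carries a pair $(j_v,k_v)\in\Z/m\Z\times\Z$. Each edge is directed, say $u\to v$, with $k_v=k_u+1$, and carries a path of positive length from $j_v$ to $j_u$. Around the cycle, these paths consist alternately of $x$-arrows and of $y$-arrows.

A band and an invertible Jordan block of size $s$ give a \emph{band complex of rank $s$},
\[
B=\bigoplus_vP_{j_v}^{\,s}[-k_v].
\]
Its differential is right multiplication by the paths on the edges, with the Jordan block inserted on one edge. \emph{String complexes} are defined in the same way from a labelled line, with $s=1$.

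Put $A_x=A/(y)$, $A_y=A/(x)$ and $A_0=A/(x,y)$.

\begin{lemma}\label{Lem: coh}
Let $B$ be a band complex of rank $s$.
\begin{enumerate}[label=\rm(\roman*)]
\item The dimension of $H^*(A_y\otimes_AB)$ is $s$ times the total length of the $y$-paths of the band.
\item The module $H^*(B)$ has finite length. Its composition factors, each taken $s$ times, are $S_j$ for each interior vertex $j$ of the path on an edge, and $S_{j_v}$ for each source or sink $v$ of the band.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex lies on exactly one $y$-edge, so $A_y\otimes_AB$ is a direct sum of two-term complexes indexed by the $y$-edges. For an edge $u\to v$ with a path of length $l$, the differential is injective. Its cokernel consists of $s$ copies of the span of the $y$-paths of length less than $l$ starting at $j_v$. This proves (i), and the same description holds for $A_x\otimes_AB$.

Now tensor $B$ with the exact sequence $0\to A\to A_x\oplus A_y\to A_0\to0$. The complex $A_0\otimes_AB$ is $\bigoplus_vS_{j_v}^{\,s}[-k_v]$ with zero differential. In cohomology, the cokernel belonging to an edge $u\to v$ maps onto the summand at $v$, and its paths of positive length map to zero. These paths give the interior vertices. A vertex $v$ with two, one or no incoming edges contributes $S_{j_v}^{\,s}$ to the kernel, nothing, or $S_{j_v}^{\,s}$ to the cokernel, respectively. This proves (ii).
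\end{proof}

\begin{lemma}\label{Lem: bands}
The complex $\ol X$ is isomorphic to a finite direct sum of band complexes. The summands are unique up to isomorphism and order.
\end{lemma}

\begin{proof}
The completion of $A$ at $(x,y)$ is a nodal algebra. By \cite{BD04}, its perfect complexes decompose uniquely into indecomposables, and these are the finite string complexes and the band complexes. An end vertex of a string lacks either an $x$-edge or a $y$-edge. So a string complex remains non-zero after inverting one of the central elements $x^m$ and $y^m$. Since $H^*(\ol X)$ is nilpotent, no string occurs. Finally, completion does not change $\ol X$ or a band complex in the derived category of $A$, because their cohomology is finite-dimensional and nilpotent.
\end{proof}

\subsection{The multicurve of a complex}
Let $\Sigma$ be the cylinder $(\R/m\Z)\times[-1,1]$ with small open discs around $p_1,\dots,p_m$ removed. We grade it by the horizontal line field and regard all its boundary circles as fully marked. Let $d_j=\{j\}\times[-1,1]$, all with the same grading. We identify the interior of $\Sigma\setminus d_0$ with $\DD$.

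Let $\cF(\Sigma)$ be the Fukaya category of \cite[Section 3]{HKK17}. Morphisms between the arcs $d_j$ have a basis of boundary paths, which compose by concatenation. They run along the top circle in one direction and along the bottom circle in the other, and all have degree $0$. With the appropriate orientation of $\Sigma$, we identify $d_j$ with $P_j$, top paths with $x$-paths, and bottom paths with $y$-paths. Bounded complexes of sums of the $P_j$ then form a full subcategory of $\cF(\Sigma)$. We use the following results of \cite[Sections 3.3 and 4]{HKK17}.
\begin{enumerate}[label=\rm(F\arabic*)]
\item A string or band complex is the object attached to the graded arc or closed curve obtained by following the arcs $d_{j_v}$ and the boundary paths on the edges. For a band, the Jordan block is the monodromy of the local system.
\item Different graded primitive closed curves with indecomposable local systems give non-isomorphic objects.
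\item A graded diffeomorphism acts on $\cF(\Sigma)$ by an $A_\infty$-equivalence, which takes the object of an arc or curve to the object of its image.
\end{enumerate}

\begin{lemma}\label{Lem: disc}
Let $B$ be a band complex with $e_0H^*(B)=0$. Its loop is homotopic to a curve in $\DD$, and the word length of this curve is the total length of the $y$-paths of $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem: coh}~(ii), no boundary path of the loop passes through an end of $d_0$, and each vertex $v$ with $j_v=0$ has one incoming and one outgoing edge. At such a vertex, one of the two paths starts at $0$ and the other ends at $0$. Since $x$-paths and $y$-paths run in opposite directions, both meet $d_0$ from the same side. Hence the loop can be pushed off $d_0$, and each vertex acquires a position in $\{0,1,\dots,m\}$. The resulting class in $\DD$ is well defined, because $\pi_1(\DD)$ is a free factor of $\pi_1(\Sigma)$.

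Only the bottom paths cross the segments $\theta_j$, and they do so once for each $y$-arrow. The words of two consecutive bottom paths can cancel only if the second starts at the position where the first ends. But these two positions are the ends of a top path of positive length, so they differ. Thus the word is cyclically reduced and has the stated length.

The surface $\Sigma$ retracts onto the graph formed by the arcs $d_j$ and the top and bottom circles. The loop of $B$ is cyclically reduced in this graph and is not a repetition, so it is primitive. If it were peripheral in $\DD$, it would be a rectangle with vertical sides at positions $j-1$, $j$ or at positions $0$, $m$. The band would then have two vertices and two edges of opposite directions. This is impossible, since every edge raises $k_v$ by one.
\end{proof}

\begin{definition}
Write $\ol X\simeq\bigoplus_rB_r$ as in Lemma~\ref{Lem: bands}. The graded multicurve $\gamma(X)$ in $\DD$ consists of the graded curves of the $B_r$, each counted with multiplicity equal to the rank of $B_r$.
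\end{definition}

This is well defined by (F2). It is unchanged when $X$ is conjugated by an automorphism of $\C$, since conjugation affects only the Jordan blocks.

\begin{prop}\label{Prop: length}
The length $\|\gamma(X)\|$ is twice the number of Jordan blocks of $x$ on $H^*(X)$.
\end{prop}

\begin{proof}
We have $A_y=\Pi/x\Pi$, and $x$ is not a zero divisor in $\Pi$. Therefore
\[
A_y\Lt_A\ol X\simeq A_y\Lt_\Pi X\simeq\operatorname{Cone}(x\colon X\to X)
\]
as complexes of vector spaces. By Lemmas~\ref{Lem: coh}~(i) and~\ref{Lem: disc}, the cohomology of the left side has dimension $\|\gamma(X)\|$. That of the right side has dimension $\dim\ker x+\dim\operatorname{coker}x$, computed on $H^*(X)$. Each of these two terms is the number of Jordan blocks of the nilpotent operator $x$.
\end{proof}

\subsection{Braid group actions}

\begin{lemma}\label{Lem: aut}
An automorphism $\varphi$ of the algebra $A$ which fixes every $e_j$ multiplies each arrow by a non-zero scalar.
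\end{lemma}

\begin{proof}
The algebras $A_x$ and $A_y$ are prime, and $(x)(y)=0$. So $(x)$ and $(y)$ are the minimal prime ideals of $A$, and $\varphi$ permutes them. Put $\xi=x^me_0$ and $\eta=y^me_0$. Then $e_0Ae_0=\C[\xi,\eta]/(\xi\eta)$, and an automorphism of this ring takes each of $\xi$, $\eta$ to a scalar multiple of $\xi$ or $\eta$.

If $\varphi$ exchanged the two ideals, then $\varphi(x_j)$ would be a combination of $y$-paths from $j-1$ to $j$. These have length at least $m-1$, so $\varphi(\xi)$ would be divisible by $\eta^{m-1}$. This is impossible for $m\ge3$. Hence $\varphi(x_j)=x_ju_j(x^m)$ for some polynomials $u_j$, and $\varphi(\xi)=\xi\prod_ju_j(\xi)$ shows that every $u_j$ is constant. The same argument applies to the $y_j$.
\end{proof}

\begin{prop}\label{Prop: twist}
For $X\in\cD$ and $i\in I_0$, we have $\gamma(\Psi_iX)=h_i(\gamma(X))$.
\end{prop}

\begin{proof}
It suffices to show that $h_i(\gamma(\Phi_iX))=\gamma(X)$. The element $t$ is central and acts injectively on $J_i$. So $\ol J_i:=J_i/tJ_i\simeq A\Lt_\Pi J_i$ is an $A$-bimodule, and the functor $\ol\Phi_i=\ol J_i\Lt_A-$ satisfies
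\[
\ol{\Phi_iX}\simeq\ol\Phi_i(\ol X).
\]
It is fully faithful on perfect complexes, because
\[
\RHom_A(\ol J_i,\ol J_i)\simeq\RHom_\Pi(J_i,J_i/tJ_i)\simeq\operatorname{Cone}(t\colon\Pi\to\Pi)\simeq A.
\]
We have $\ol\Phi_i(P_j)\simeq P_j$ for $j\ne i$. By \eqref{Eq: res}, $\ol\Phi_i(P_i)$ is the string complex $P_i\to P_{i-1}\oplus P_{i+1}$ in degrees $-1$ and $0$, with paths $x_i$ and $y_{i+1}$.

The half twist $h_i$ is supported between $d_{i-1}$ and $d_{i+1}$, so it fixes the graded arcs $d_j$ for $j\ne i$. The arc $h_i^{-1}(d_i)$, traversed from the bottom, passes over $p_i$ and then under $p_{i+1}$. After sliding its ends along the boundary, it goes up $d_{i-1}$, along the top to $d_i$, down $d_i$, along the bottom to $d_{i+1}$, and up $d_{i+1}$. Its two outer parts have the grading of the $d_j$. By (F1), its object is $\ol\Phi_i(P_i)$.

Thus $h_i\circ\ol\Phi_i$ is a cohomologically fully faithful $A_\infty$-functor which takes each $P_j$ to an isomorphic object. All morphisms between the $P_j$ have degree $0$. Hence this functor is isomorphic to the one induced by an automorphism of $A$ fixing the $e_j$. By Lemma~\ref{Lem: aut}, it takes a band complex to a band complex with the same band and the same rank. The assertion now follows from (F2) and (F3).
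\end{proof}

\section{Comparison with the mapping class group action}\label{Sec: main}

Let $\mathcal M(\DD)$ be the set of graded multicurves in $\DD$. For a simple module $V=V(\cb)$, we define
\[
\gamma_V:=\gamma(X_\cb)\in\mathcal M(\DD).
\]
Any two generic complexes of type $\cb$ are conjugate, so $\gamma_V$ depends only on $V$.

\begin{theorem}\label{Thm: main}\
\begin{enumerate}[label=\rm(\roman*)]
\item For each $\beta\in\Br_m$, the square
\[
\xymatrix{
\sB\ar[d]_{\bT_\beta}\ar[rr]^{V\mapsto\gamma_V}&&\mathcal M(\DD)\ar[d]^{\beta}\\
\sB\ar[rr]^{V\mapsto\gamma_V}&&\mathcal M(\DD)
}
\]
is commutative.
\item For each $V\in\sB$, we have $\deg V=\frac12\|\gamma_V\|$.
\item The map $V\mapsto\gamma_V$ has finite fibers.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $V=V(\cb)$. Theorem~\ref{Thm: LP} and Propositions~\ref{Prop: generic} and~\ref{Prop: twist} give
\[
\gamma_{\bT_iV}=\gamma(X_{R_i\cb})=\gamma(\Psi_iX_\cb)=h_i(\gamma_V).
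\]
Both $\bT_i$ and $h_i$ are bijections, so the assertion holds for every $\beta$.

(ii) By (P1), the Jordan blocks of $x$ on $H^k(X_\cb)$ are the segments of $b_k$. Now apply Proposition~\ref{Prop: length}.

(iii) The graded multicurve $\gamma_V$ determines the bands of $\ol{X_\cb}$. So it determines a finite set of degrees outside which $H^k(\ol{X_\cb})=0$. As $t$ is nilpotent on $H^k(X_\cb)$, the sequence \eqref{Eq: cone} shows that $b_k=\emptyset$ outside this set. By (ii), $\gamma_V$ also determines the number of segments of $\cb$. This leaves finitely many $\cb$.
\end{proof}

Combining this with Lemma~\ref{Lem: deg}, we obtain the exact effect of Fraser's action on the degree of any polynomial.

\begin{corollary}\label{Cor: deg}
For $0\ne f=\sum_Vc_V[V]\in K$ and $\beta\in\Br_m$, we have
\[
\deg\bT_\beta(f)=\tfrac12\max_{c_V\ne0}\|\beta(\gamma_V)\|.
\]
\end{corollary}

\section{Braid orbits of simple modules}\label{Sec: orbits}

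\subsection{Growth}

\begin{theorem}\label{Thm: growth}
Let $\beta\in\Br_m$ and let $f\in K$ be non-constant. Then $\deg\bT_\beta^k(f)\asymp1$, $k$ or $\lambda^k$, with $\lambda$ as in Theorem~\ref{Thm: Thurston}. If $\beta$ is pseudo-Anosov with dilatation $\lambda$, then
\[
\deg\bT_\beta^k(f)\asymp\lambda^k.
\]
In particular, a pseudo-Anosov braid fixes no non-constant element of $K$, even up to a scalar and a spectral shift.
\end{theorem}

\begin{proof}
Some non-trivial simple module $V$ occurs in $f$, and $\gamma_V$ is non-empty by Theorem~\ref{Thm: main}~(ii). By Corollary~\ref{Cor: deg}, $\deg\bT_\beta^k(f)$ is comparable with the largest of finitely many numbers $\|\beta^k(c)\|$, where each $c$ is a curve and hence not peripheral. Theorem~\ref{Thm: Thurston} gives the growth. The last assertion holds because $\sh$ preserves degrees.
\end{proof}

\subsection{Prime modules}
Let $V$ be a prime module. We denote by $\mathcal O_V$ its $\Br_m$-orbit modulo powers of $\sh^m$. The group $\Gamma$ acts transitively on $\mathcal O_V$. Let $\Gamma_V\subset\Gamma$ be the stabilizer of the class of $V$. A multicurve \emph{fills} if it cannot be made disjoint from any simple curve.

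\begin{theorem}\label{Thm: stab}
Let $V$ be a prime module.
\begin{enumerate}[label=\rm(\roman*)]
\item The group $\Gamma_V$ is a subgroup of finite index $e_V$ in the stabilizer of $|\gamma_V|$.
\item The group $\Gamma_V$ is finite if and only if $|\gamma_V|$ fills.
\item No simple curve disjoint from $\gamma_V$ has components of $\gamma_V$ on both sides.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{Thm: main}~(i), the map
\begin{equation}\label{Eq: orbit}
\mathcal O_V\longrightarrow\Gamma|\gamma_V|,\qquad W\longmapsto|\gamma_W|,
\end{equation}
is a map of transitive $\Gamma$-sets. So all its fibers have cardinality equal to the index in question. The modules in a fiber are prime, and they have the same degree by Theorem~\ref{Thm: main}~(ii). The fibers are therefore finite by Lemma~\ref{Lem: prime}.

(ii) A filling multicurve has finite stabilizer. A multicurve which does not fill is fixed by a Dehn twist, which has infinite order in $\Gamma$. Now use (i).

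(iii) Suppose that such a curve exists, and let $\tau\in\Br_m$ be the Dehn twist about it. Then $\tau$ fixes the graded components on the outside and shifts the gradings on the inside by a full turn. The center shifts all gradings by the same amount. Hence the prime modules $\bT_\tau^kV$, $k\in\Z$, have the same degree and are pairwise distinct modulo $\sh^m$. This contradicts Lemma~\ref{Lem: prime}.
\end{proof}

\begin{theorem}\label{Thm: count}
For every prime module $V$ in $\catCO$, there is a constant $c_V>0$ such that
\[
\#\{W\in\mathcal O_V\mid\deg W\le R\}\sim c_V\,R^{2n-2}\qquad(R\to\infty).
\]
For any two prime modules $V$ and $V'$, the ratio $c_V/c_{V'}$ is rational.
\end{theorem}

\begin{proof}
The map \eqref{Eq: orbit} is $e_V$-to-one. By Theorem~\ref{Thm: main}~(ii), the left side is therefore equal to
\[
e_V\cdot\#\bigl\{\gamma\in\Gamma|\gamma_V|\bigm|\|\gamma\|\le2R\bigr\}.
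\]
Theorem~\ref{Thm: ES} gives both assertions, with $c_V=2^{2n-2}\,e_V\,c(|\gamma_V|)\,\kappa_m$.
\end{proof}

\section{Examples}\label{Sec: examples}

In this section we write curves as cyclic words and omit the gradings.

\begin{example}\label{Ex: fund}
The module of a segment $[a,b]$ has a projective resolution
\[
\Pi e_b\longrightarrow\Pi e_{a-1}\oplus\Pi e_{b+1}\longrightarrow\Pi e_a.
\]
Its reduction modulo $t$ is a band with four vertices, whose $y$-paths are $y_a$ and $y_{b+1}$. So the fundamental modules give the figure-eight curves $g_ag_{b+1}^{-1}$.

Let $n=2$. It is computed in \cite[Section 6]{LP24} that $\bT_2$ acts by
\[
V(Y_{1,0})\longmapsto V(Y_{1,2}Y_{1,0})\longmapsto V(Y_{2,5}Y_{1,2}Y_{1,0}).
\]
By \eqref{Eq: Artin}, the corresponding curves are
\[
g_1g_2^{-1}\longmapsto g_1g_2g_3^{-1}g_2^{-1}\longmapsto g_1g_2g_3g_2^{-1}g_3^{-1}g_2^{-1}.
\]
Their lengths are $2$, $4$ and $6$, as Theorem~\ref{Thm: main} requires.
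\end{example}

\begin{example}
Let $b_0=b_1=[1,1]$ and let the other $b_k$ be empty, so that $V(\cb)=V(Y_{n,n+1}Y_{1,0})$. The complex $X_\cb$ is the non-split extension of $S_1[-1]$ by $S_1$. Splicing two copies of the resolution in Example~\ref{Ex: fund} and reducing modulo $t$ gives
\[
P_1\longrightarrow P_0\oplus P_2\longrightarrow P_0\oplus P_2\longrightarrow P_1,
\]
where the middle map has the two non-zero entries $x_2x_1$ and $y_1y_2$, up to scalars. This is a single band, and its curve is the Pochhammer contour $g_1g_2g_1^{-1}g_2^{-1}$. For $n=2$, the twist $h_2$ takes it to the commutator of $g_1$ and $g_2g_3g_2^{-1}$, which has length $8$. This agrees with the formula
$\bT_2V(Y_{2,3}Y_{1,0})=V(Y_{2,5}Y_{2,3}Y_{1,2}Y_{1,0})$ of \cite[Section 6]{LP24}.
\end{example}

\begin{example}
Let $n=5$ and $b_0=[1,2]+[2,4]+[3,3]+[4,5]$, with the other $b_k$ empty. Then $V=V(\cb)$ is Leclerc's imaginary module \cite{Lec03}. The generic point of $Z_{b_0}$ depends on a parameter $z$ (see \cite{GLS05}). It has generators $u$ and $v$ at the vertices $2$ and $4$, with the relations
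\[
y^2u=0,\qquad x^2v=0,\qquad x^2u=tv,\qquad y^2v=z\,tu.
\]
Its minimal resolution has quadratic differentials. Writing $P_6$ for a second copy of $P_0$, its reduction is
\[
P_2\oplus P_4\longrightarrow P_0\oplus P_2\oplus P_4\oplus P_6\longrightarrow P_2\oplus P_4.
\]
The entries divisible by $t$ have disappeared, and the complex splits into two bands with four vertices each. We obtain two crossing figure-eight curves,
\[
|\gamma_V|=\bigl\{(g_1g_2)(g_3g_4)^{-1},\ (g_3g_4)(g_5g_6)^{-1}\bigr\}.
\]
For every $\beta\in\Br_6$, the degree of the imaginary module $\bT_\beta V$ is thus half the total cyclically reduced length of the images of these two words under \eqref{Eq: Artin}.
\end{example}

\end{document}
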